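# EXACT EVOLUTION OF INTRA-CAVITY FIELDS IN A DUAL RECYCLED INTERFEROMETER WITH UNEQUAL FABRY-PEROT ARMS

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We give in closed form the non-steady-state fields of a dual recycled interferometer with Fabry-Perot arms, losses, any beam-splitter ratio and six arbitrary lengths. For configurations that reduce to two coupled cavities we also give the series for uniformly moving mirrors. We then find the optimal rate of decay of transients under arbitrary mirror motion. For generic lengths it is also the exact settling rate of every static tuning. Finally, we prove that the mean powers produced by any motion are reproduced, in all beams at once, by a static tuning.*

Gravitational wave interferometers store light in several coupled cavities. In dual recycling [1], a power recycling mirror (PRM) and a signal recycling mirror (SRM) close the two ports of the beam-splitter (BS). Each arm of a large detector is, in addition, a Fabry-Perot cavity formed by a corner mirror (CM) and an end mirror. Lock acquisition and dynamical tuning [2] depend on how the fields in this system behave away from the steady state.

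Bhawal [3] inferred series for these fields by inspecting the output of a recursion. His series assume lossless optics at rest and delay-line arms, and they use a single count of bounces, which he noted must fail for unequal arm cavities. Later treatments of the full interferometer have been mainly numerical [4]. Analytic transients are known for a single swept cavity [5], for the signal recycling cavity treated as one mode [6], and for a double cavity in a two-mode description [7]. Exact amplitudes for arbitrary delays were found by Gibson [8] for a chain of reflectors at rest, and by Smilansky and Schanz [9] for a junction with two branches. Neither geometry contains a beam-splitter with cavities on all four sides.

In this note we solve that problem (Theorem 1) and extend the series to uniformly moving mirrors in three configurations (Theorem 2). Theorems 3 and 4 concern the full interferometer under arbitrary motion. To our knowledge these four results are new. The known tools are credited where they enter.

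**Mirrors and delay lines:** We consider one transverse mode. The interferometer consists of six delay lines. Lines 1 and 2 join the BS to the PRM and the SRM. Lines 3 and 4 join it to the two CMs, and lines 5 and 6 are the arms behind them. A complex amplitude $x_j$ launched into line $j$ returns as

$$y_j(t)=(Z_jx_j)(t)=\eta_j\,e^{i\phi_j(t)}\,x_j(t-\tau_j).\tag{1}$$

Here $\tau_j>0$ is the round-trip time, and $0<\eta_j\le1$ collects the losses, including those of the optics. Mirror motion and phase noise enter through the real measurable functions $\phi_j(t)$. A choice of six constant phases is called a *tuning*.

The PRM, the SRM and the two CMs have coefficients $r_j$ and $t_j=\sqrt{1-r_j^2}$, for $j=1,2,3,4$ in that order. We assume $0<r_1,r_2<1$ and $0\le r_3,r_4<1$. The BS is described by

$$B=\begin{pmatrix}c&\sigma\\ \sigma&-c\end{pmatrix},\qquad c^2+\sigma^2=1,\quad c\sigma\ne0 .$$

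Let $a$ be the laser field and $b$ the field entering through the SRM. Throughout, the index $k$ takes the values 3 and 4. The field equations are

$$\begin{gathered}
g_1=r_1y_1+t_1a,\qquad g_2=r_2y_2+t_2b,\\
\binom{h_3}{h_4}=B\binom{g_1}{g_2},\qquad \binom{x_1}{x_2}=B\binom{y_3}{y_4},\\
x_k=-r_kh_k+t_ky_{k+2},\qquad x_{k+2}=t_kh_k+r_ky_{k+2}.
\end{gathered}\tag{2}$$

The output beams are $t_1y_1-r_1a$ and $t_2y_2-r_2b$. Equations (1) and (2) determine the fields uniquely from their past.

**Fabry-Perot arm:** Eliminating the arm field gives

$$x_k=\rho_k(Z_{k+2})h_k,\qquad x_{k+2}=\frac{t_k}{1-r_kZ_{k+2}}\,h_k,\qquad \rho_k(z)=\frac{z-r_k}{1-r_kz}.$$

Write $\rho_k=-r_k+t_k^2z/(1-r_kz)$ and apply the binomial theorem. The coefficients of $z^m$ in $\rho_k^p/(1-r_kz)$ and in $\rho_k^p$ are then, respectively,

$$\begin{aligned}
I_k(p,m)&=\sum_l(-1)^{p-l}\binom pl\binom ml r_k^{\,p+m-2l}\,t_k^{2l},\\
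J_k(p,m)&=I_k(p,m)-r_kI_k(p,m-1),
\end{aligned}\tag{3}$$

with $I_k(p,-1)=0$. These are essentially Gibson's Jacobi-polynomial factors [8].

**Dual recycling cavity:** Call *echo $n$* the total contribution of all paths that make $n_j$ round trips in line $j$, where $n=(n_1,\dots,n_6)$. It is delayed by $n\cdot\tau=\sum n_j\tau_j$. For non-negative integers with $n_1+n_2=n_3+n_4$, put

$$\Pi(n_1,n_2;n_3,n_4)=\frac{n_3!\,n_4!}{n_1!\,n_2!}\left[\sum_l(-1)^l\binom{n_1}{l}\binom{n_2}{n_3-l}c^{\,n_2-n_3+2l}\sigma^{\,n_1+n_3-2l}\right]^2,\tag{4}$$

and put $\Pi=0$ otherwise. Subscripts will indicate which arguments are lowered by one, so that $\Pi_{0101}=\Pi(n_1,n_2-1;n_3,n_4-1)$. We abbreviate $I_k=I_k(n_k,n_{k+2})$, $J_k=J_k(n_k,n_{k+2})$ and $J_k^+=J_k(n_k+1,n_{k+2})$.

**Theorem 1.** *Let the phases be constant and put $\xi^n=\prod_j(\eta_je^{i\phi_j})^{n_j}$. Let $b=0$, and let $a$ and all the fields vanish for $t<0$. Then, for any six delays,*

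$$x_j(t)=t_1\sum_{n\cdot\tau\le t}r_1^{n_1}r_2^{n_2}\,C_j(n)\,\xi^n\,a(t-n\cdot\tau),\tag{5}$$

*where*

$$\begin{aligned}
C_1&=(c^2\Pi_{0010}+\sigma^2\Pi_{0001}-\Pi_{0111})\,J_3J_4, &
C_2&=c\sigma\,(\Pi_{0010}-\Pi_{0001})\,J_3J_4,\\
C_3&=c\,(\Pi_{0000}-\Pi_{0101})\,J_3^+J_4, &
C_4&=\sigma\,(\Pi_{0000}-\Pi_{0110})\,J_3J_4^+,\\
C_5&=c\,t_3(\Pi_{0000}-\Pi_{0101})\,I_3J_4, &
C_6&=\sigma\, t_4(\Pi_{0000}-\Pi_{0110})\,J_3I_4 .
\end{aligned}\tag{6}$$

*The response to $b$ follows by exchanging the labels $1\leftrightarrow2$, $3\leftrightarrow4$, $5\leftrightarrow6$ and replacing $c$ by $-c$.*

*Proof.* For constant phases the $Z_j$ commute. Any power series in them terminates at each finite time, so we may treat them as formal variables $z_j$. Put

$$\alpha=r_1z_1,\qquad\beta=r_2z_2,\qquad u=z_3\rho_3(z_5),\qquad v=z_4\rho_4(z_6).$$

Then $g=(g_1,g_2)^T$ obeys $g=Lg+(t_1a,0)^T$, where $L=\mathrm{diag}(\alpha,\beta)\,B\,\mathrm{diag}(u,v)\,B$. We have

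$$\Delta=\det(1-L)=c^2(1-\alpha u)(1-\beta v)+\sigma^2(1-\alpha v)(1-\beta u).\tag{7}$$

Solving the $2\times2$ system gives, in units of $t_1a$,

$$x_1=\frac{c^2u+\sigma^2v-\beta uv}{\Delta},\quad x_2=\frac{c\sigma(u-v)}{\Delta},\quad h_3=\frac{c(1-\beta v)}{\Delta},\quad h_4=\frac{\sigma(1-\beta u)}{\Delta}.\tag{8}$$

Next we use

$$\frac1\Delta=\sum\Pi(n_1,n_2;n_3,n_4)\,\alpha^{n_1}\beta^{n_2}u^{n_3}v^{n_4}.\tag{9}$$

This identity was found by Jabbour and Cerf [10] in the theory of multiphoton interference. It can be checked as follows.

The series $1/\det(1-L)$ is the sum of all monomials in the two eigenvalues of $L$. It is therefore the sum, over all degrees, of the trace of $L$ acting on homogeneous polynomials in two variables $X,Y$. In the monomial basis the two diagonal matrices act by $\alpha^{n_1}\beta^{n_2}$ and $u^{n_3}v^{n_4}$. The matrix $B$ acts by $H(n_1,n_2;n_3,n_4)$, the coefficient of $X^{n_3}Y^{n_4}$ in $(cX+\sigma Y)^{n_1}(\sigma X-cY)^{n_2}$. Up to sign, $H$ is the bracket in (4).

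The coefficient in (9) is thus $H(n_1,n_2;n_3,n_4)\,H(n_3,n_4;n_1,n_2)$. Now $H/(n_1!\,n_2!)$ is a Taylor coefficient of $\exp[(X',Y')B(X,Y)^T]$, and $B=B^T$. So this quantity is unchanged when the two pairs of arguments are exchanged. This gives (4).

Insert (9) in (8) and expand the powers of $\rho_3$ and $\rho_4$ by (3). The result is (6). The stated exchange of labels, together with $a\leftrightarrow b$, is a symmetry of (2). ∎

The factors in (6) have a physical meaning. Each arm contributes one polynomial, which sums over the ways of sharing $n_{k+2}$ bounces among $n_k$ visits. The number $\Pi$ is the probability that the BS turns the photon-number state $|n_1,n_2\rangle$ into $|n_3,n_4\rangle$. The classical echoes are thus built from the probabilities of Hong-Ou-Mandel interference.

For example, take $n=(1,0,1,1,0,0)$ in $x_2$. The light is reflected once by each CM, with a reflection at the PRM in between. The two orders contribute $-c^3\sigma$ and $c\sigma^3$, each multiplied by $r_1r_3r_4$. Equation (6) gives the same total, $C_2=c\sigma(\sigma^2-c^2)r_3r_4$. For a 50:50 BS this echo is absent, however unequal the lengths are.

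The steady state is obtained by putting $z_j=\eta_je^{i\phi_j}$ in (8). To recover the series of [3], take $r_3=r_4=0$ and $c=\sigma$, and write $w_\pm=(u\pm v)/2$. Then

$$\Delta=(1-\alpha w_+)(1-\beta w_+)-\alpha\beta w_-^2,\qquad x_1=\frac{w_+}{1-\alpha w_+}+\frac{\beta w_-^2}{(1-\alpha w_+)\Delta},\qquad x_2=\frac{w_-}{\Delta}.$$

Expanding first in $\alpha\beta w_-^2$, and then in $\alpha w_+$ and $\beta w_+$, derives its triple sums.

**Uniformly moving mirrors:** At constant velocities the phases are linear in time, and the $Z_j$ no longer commute. A closed series survives whenever the equations reduce to

$$\binom{e_1}{e_2}=N\binom{\Lambda_1e_1}{\Lambda_2e_2}+\binom{f_1}{f_2},\qquad(\Lambda_iF)(t)=e^{i\Omega_it}F(t-T_i),\tag{10}$$

with a constant matrix $N$ and given sources $f_1,f_2$. A product of delay operators with linear phases is a constant multiple of an operator of type $\Lambda$. Hence the reduction holds in the following cases.

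(i) The arms are delay lines ($r_3=r_4=0$) and $Z_3Z_5$ is a constant multiple of $Z_4Z_6$. Take $e_i=x_i$ and $\Lambda_i\propto Z_3Z_5Z_i$. This is the interferometer of [3], with its recycling mirrors swept independently.

(ii) The arms are delay lines and $Z_1$ is a constant multiple of $Z_2$. Take $e_i=h_{i+2}$ and $\Lambda_i\propto Z_1Z_{i+2}Z_{i+4}$. The arms may have different lengths and velocities.

(iii) The two Fabry-Perot arms are identical, so that $r_3=r_4$, $Z_3=Z_4$ and $Z_5=Z_6$. Applying $B$ to $(x_3,x_4)$ and to $(x_5,x_6)$ splits (2) into two three-mirror cavities. For $i=1,2$, the $i$th has $\Lambda_1\propto Z_iZ_3$ and $\Lambda_2\propto Z_5$.

Let $\delta=\det N$ and $q=e^{i(\Omega_2T_1-\Omega_1T_2)}$. Let ${s\brack l}$ denote the Gaussian binomial coefficient, which is a polynomial in $q$.

**Theorem 2.** *If the sources and fields in (10) vanish for $t<0$, then*

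$$e_2(t)=\sum_{pT_1+sT_2\le t}D(p,s)\,e^{i\psi_{ps}(t)}\,f(t-pT_1-sT_2),\tag{11}$$

*where $f=f_2+\Lambda_1(N_{21}f_1-N_{11}f_2)$ and*

$$D(p,s)=\sum_{l=0}^{\min(p,s)}(-\delta)^l\,q^{l(l-1)/2}{s\brack l}{p+s-l\brack s}N_{11}^{\,p-l}N_{22}^{\,s-l},$$

$$\psi_{ps}(t)=(p\Omega_1+s\Omega_2)t-\tfrac12p(p-1)\Omega_1T_1-\tfrac12s(s-1)\Omega_2T_2-ps\,\Omega_2T_1 .$$

*The field $e_1$ follows by exchanging the labels 1 and 2.*

*Proof.* Eliminating $e_1$ gives

$$e_2=G(\Lambda_1)\Lambda_2e_2+(1-N_{11}\Lambda_1)^{-1}f,\qquad G(z)=\frac{N_{22}-\delta z}{1-N_{11}z}.$$

Iterate this equation, and move each $\Lambda_2$ to the right using $\Lambda_2\Lambda_1=q\Lambda_1\Lambda_2$. We obtain

$$e_2=\sum_{s\ge0}\frac{\prod_{l=0}^{s-1}(N_{22}-\delta q^l\Lambda_1)}{\prod_{l=0}^{s}(1-N_{11}q^l\Lambda_1)}\,\Lambda_2^sf .$$

The $q$-binomial theorems [11] state that

$$\prod_{l=0}^{s-1}(1+q^lz)=\sum_lq^{l(l-1)/2}{s\brack l}z^l,\qquad\prod_{l=0}^{s}\frac1{1-q^lz}=\sum_m{s+m\brack s}z^m .$$

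They show that the coefficient of $\Lambda_1^p\Lambda_2^sf$ is $D(p,s)$. Applying these operators to $f$ produces the delay and the phase in (11). ∎

The $D(p,s)$ are weighted forms of the $q$-Delannoy numbers of combinatorics. Equation (11) describes the Doppler ringing of two coupled cavities with no assumption of high finesse or of a slow sweep.

**Approach to the steady state:** We return to the full interferometer and allow any motion. For $\gamma\ge0$ put $R_j=\eta_je^{\gamma\tau_j}$. As long as $r_kR_{k+2}<1$ for both arms, define

$$M_k=\frac{R+r_k}{1+r_kR}\quad\text{if }R=R_{k+2}\le1,\qquad M_k=\frac{R-r_k}{1-r_kR}\quad\text{if }R=R_{k+2}>1 .$$

Let $A_1=r_1R_1$, $A_2=r_2R_2$ and $A_k=R_kM_k$, and set

$$K=\mathrm{diag}(\sqrt{A_3},\sqrt{A_4})\;B\;\mathrm{diag}(\sqrt{A_1},\sqrt{A_2}).$$

The largest eigenvalue of $K^TK$ is

$$\begin{gathered}\kappa(\gamma)=\|K\|^2=\tfrac12\Theta+\sqrt{\tfrac14\Theta^2-A_1A_2A_3A_4},\\ \Theta=c^2(A_1A_3+A_2A_4)+\sigma^2(A_1A_4+A_2A_3).\end{gathered}\tag{12}$$

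All four $A_j$ increase continuously and strictly with $\gamma$, and hence so does $\kappa$. We have $\kappa(0)\le\max(r_1,r_2)<1$. Also $\kappa\ge\Theta/2$, which tends to infinity at the end of the allowed range of $\gamma$. There is therefore a unique $\gamma_*>0$ with

$$\kappa(\gamma_*)=1 .\tag{13}$$

We measure the stored light by $\mathcal E(t)=\sum_j\int_{t-\tau_j}^t|x_j|^2dt'$.

**Theorem 3.** *(a) Suppose that $a=b=0$ for $t\ge0$. There is a constant $C$, independent of the motion and of the initial fields, such that for all $t\ge0$*

$$\mathcal E(t)\le Ce^{-2\gamma_*t}\,\mathcal E(0),\qquad|x_j(t)|\le C(1+t)^{5/2}e^{-\gamma_*t}\max_i\sup_{-\tau_i\le t'<0}|x_i(t')| .\tag{14}$$

*(b) For any lengths, some tuning has a non-zero free solution proportional to $e^{-\gamma_*t}$. The rate in (a) is therefore optimal.*

*(c) Suppose that the $\tau_j$ are linearly independent over the rationals. Let $b=0$, and let a constant laser be switched on at $t=0$ with the cavities empty. Then for every tuning and every $j$,*

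$$\limsup_{t\to\infty}\frac1t\ln\big|x_j(t)-x_j^{\rm steady}\big|=-\gamma_* .$$

By linearity, part (a) also bounds the difference of any two solutions that have the same inputs and the same motion. In particular, each tuning has exactly one steady state for given constant inputs.

*Proof of (a).* Put $\gamma=\gamma_*$. We first construct weights $\omega_j>0$ such that (2), with $a=b=0$, implies

$$\sum_j\omega_j|x_j|^2\le\sum_j\omega_j\,|y_j|^2/R_j^2 .\tag{15}$$

Consider one arm, and write $e=x_{k+2}$, $y=y_{k+2}$, $R=R_{k+2}$, $r=r_k$ and $M=M_k$. From (2) we have $t_kh_k=e-ry$ and $t_kx_k=y-re$. Using $2|ey|\le R|e|^2+|y|^2/R$, we find

$$\begin{aligned}
t_k^2\big(M^2|h_k|^2-|x_k|^2\big)&=(M^2-r^2)|e|^2-(1-M^2r^2)|y|^2-2r(M^2-1)\,\mathrm{Re}(e\bar y)\\
&\ge\mu|e|^2-\mu'|y|^2,
\end{aligned}$$

where

$$\mu=M^2-r^2-rR\,|M^2-1|,\qquad \mu'=1-M^2r^2+r\,|M^2-1|/R .$$

If $R\le1$, then $M\le1$, so $\mu'>0$, and $\mu-R^2\mu'=M^2(1+rR)^2-(R+r)^2=0$.

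If $R>1$, then $M>1$, so $\mu=M^2(1-rR)+r(R-r)>0$, and $\mu-R^2\mu'=M^2(1-rR)^2-(R-r)^2=0$.

In both cases $\mu=R^2\mu'>0$. Choose $\omega_k=R_k^2/A_k$ and $\omega_{k+2}=\omega_k\mu/t_k^2$. Since $\omega_kM_k^2=A_k$, the arm inequality becomes

$$\omega_k|x_k|^2+\omega_{k+2}|x_{k+2}|^2\le A_k|h_k|^2+\omega_{k+2}|y_{k+2}|^2/R_{k+2}^2 .$$

Now choose $\omega_1=A_1$ and $\omega_2=A_2$. Because $\|K\|=\|K^T\|=1$, the two passages through the BS give

$$\sum_{k=3,4}A_k|h_k|^2\le\sum_{i=1,2}\frac{|g_i|^2}{A_i}=\sum_{i=1,2}\frac{\omega_i|y_i|^2}{R_i^2},\qquad
\sum_{i=1,2}\omega_i|x_i|^2\le\sum_{k=3,4}\frac{|y_k|^2}{A_k}=\sum_{k=3,4}\frac{\omega_k|y_k|^2}{R_k^2}.$$

Adding these inequalities to those of the two arms proves (15).

By (1), $|y_j(t)|^2/R_j^2=e^{-2\gamma\tau_j}|x_j(t-\tau_j)|^2$, whatever the phases. So (15) says that

$$\sum_j\omega_j\int_{t-\tau_j}^te^{2\gamma t'}|x_j(t')|^2dt'$$

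does not increase. This gives the first bound in (14).

For the second bound, fix $t$ and put $X_j(n)=\omega_je^{-2\gamma n\cdot\tau}|x_j(t-n\cdot\tau)|^2$. Let $\mathbf 1_j$ be the $j$th unit vector. Inequality (15) at time $t-n\cdot\tau$ reads

$$\sum_jX_j(n)\le\sum_jX_j(n+\mathbf 1_j).$$

Sum this over all non-negative $n$ with $n\cdot\tau\le t$, and cancel the common terms. The left side retains at least $\sum_j\omega_j|x_j(t)|^2$. The right side retains only the terms with $t-\tau_j<n\cdot\tau\le t$. For each $j$ there are at most $\prod_{i\ne j}(1+t/\tau_i)$ of these. Each is at most $\omega_je^{-2\gamma t}$ times the square of the supremum in (14). This proves (a).

*Proof of (b).* Take $z_1=R_1$ and $z_2=R_2$. For each arm take $(z_k,z_{k+2})=-(R_k,R_{k+2})$ if $R_{k+2}\le1$, and $(z_k,z_{k+2})=(R_k,R_{k+2})$ otherwise. Then $(\alpha,\beta,u,v)=(A_1,A_2,A_3,A_4)$. The matrix $L$ is now similar to $K^TK$, so it has the eigenvalue 1.

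On fields proportional to $e^{-\gamma_*t}$, the operator $Z_j$ acts as multiplication by $R_je^{i\phi_j}$. This equals $z_j$ for a suitable choice of $\phi_j=0$ or $\pi$. The eigenvector of $L$ then gives the required solution.

*Proof of (c).* The upper bound follows from (a). For the lower bound we locate a pole of the generating function of $x_j$.

Start from the point in (b). Change $z_1,\dots,z_4$ slightly, keeping them real, so that $\alpha\ne\beta$ and $u\ne v$. Then divide $z_1$ and $z_2$ by the largest eigenvalue of the new $L$, which is close to 1. This gives a zero of $\Delta$ with $\alpha\ne\beta$ and $u\ne v$, as close as we wish to the original point.

No numerator in (8) vanishes at this zero. Indeed, by (7), either $\beta u=1$ or $\beta v=1$ would force $\alpha=\beta$ or $u=v$. For $x_1$, write $\Delta=\Delta_0-\alpha\Delta_1$, where $\Delta_1$ is its numerator and $\Delta_0=1-\beta(\sigma^2u+c^2v)$. If $\Delta_1=0$ then $\Delta_0=0$, and this contradicts the identity

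$$(\sigma^2u+c^2v)\Delta_1-uv\,\Delta_0=c^2\sigma^2(u-v)^2 .$$

The arm factors $\rho_k=\pm M_k$ and $t_k/(1-r_kz_{k+2})$ are finite and non-zero at this point.

Hence, for every $\gamma>\gamma_*$, the generating function of $x_j$ has a pole inside the polydisc $|z_i|<\eta_ie^{\gamma\tau_i}$. Put $E(n)=|r_1^{n_1}r_2^{n_2}C_j(n)\xi^n|$. It follows that $\sum_nE(n)e^{\gamma n\cdot\tau}$ diverges for every $\gamma>\gamma_*$. Since $\sum_ne^{-\epsilon n\cdot\tau}$ converges for every $\epsilon>0$, for each $\gamma>\gamma_*$ there are infinitely many $n$ with $E(n)>e^{-\gamma n\cdot\tau}$.

By rational independence, different echoes arrive at different times. So by (5), $x_j$ jumps by $t_1|a|E(n)$ in modulus at time $n\cdot\tau$. On one side of the jump its distance from the steady value is at least half of this. Letting $\gamma\downarrow\gamma_*$ completes the proof. ∎

For the lossless interferometer of [3], with a common total round-trip time $\tau$, Eq. (13) gives $\gamma_*\tau=-\ln\max(r_1,r_2)$.

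Theorem 3 may be compared with the general theory of difference equations. The Hale-Silkowski criterion expresses the static rate through a spectral radius maximised over all phases. Its extension to time-dependent coefficients involves a limit over all their histories [12]. Weighted energy estimates give sufficient conditions for stability [13], and correspond to the diagonal scalings of control theory [14]. For the present system the weights are explicit and lose nothing, so the worst rates for static and for moving mirrors coincide.

**Mean powers:** We finally ask which distributions of power a motion can produce. Let the inputs be bounded, and let the inputs and fields vanish for $t<0$. The fields are then bounded. To see this, cut the inputs into pieces of unit duration and sum the responses using (14).

For $\epsilon>0$, define an average over the build-up by

$$\langle F,F'\rangle=2\epsilon\int_0^\infty e^{-2\epsilon t}F\,\overline{F'}\,dt .$$

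For $\epsilon=0$, use instead the limit of $T^{-1}\int_0^TF\,\overline{F'}\,dt$, along any sequence $T\to\infty$ for which the limits exist for all pairs of beams. The mean power of a beam is $\|F\|^2=\langle F,F\rangle$.

**Theorem 4.** *For every motion and every $\epsilon\ge0$ there exist a tuning, and constant inputs of powers $\|a\|^2$ and $\|b\|^2$, with the following property. In the steady state of the interferometer with attenuations $\eta_je^{-\epsilon\tau_j}$, every internal or output beam $F$ has power exactly $\|F\|^2$.*

*Proof.* Equations (2) describe six junctions: the PRM, the SRM, the two CMs and the two passages through the BS. At each junction, two incoming beams $F,F'$ are combined with real coefficients.

By the Cauchy-Schwarz inequality we can choose complex numbers $\hat F,\hat F'$ with

$$|\hat F|=\|F\|,\qquad|\hat F'|=\|F'\|,\qquad\mathrm{Re}\big(\hat F\,\overline{\hat F'}\big)=\mathrm{Re}\langle F,F'\rangle .$$

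Then $|\lambda\hat F+\lambda'\hat F'|=\|\lambda F+\lambda'F'\|$ for all real $\lambda,\lambda'$. These numbers therefore give the correct powers to both outgoing beams. All the numbers at one junction may still be multiplied by a common phase.

Make this choice at each junction separately. Only $g_1,g_2,h_3,h_4$ receive two values, and in each case the two have the same modulus. One value comes from the inward passage through the BS. The other comes from a mirror, and it is a different mirror for each of the four beams. The free phases of the four mirrors can thus be used to make the values agree. All of (2) then holds.

Finally, (1) gives $\|y_j\|=\eta_je^{-\epsilon\tau_j}\|x_j\|$. Choose $\phi_j=\arg(\hat y_j/\hat x_j)$, or any phase if both numbers vanish. We have constructed a constant solution, and by Theorem 3 it is the steady state. ∎

The proof also describes all the attainable mean powers. Assign to each junction two input powers $P,P'\ge0$ and a real number $\Gamma$ with $\Gamma^2\le PP'$. Give each outgoing beam the power $\lambda^2P+\lambda'^2P'+2\lambda\lambda'\Gamma$, and match the powers along the beams, allowing for the attenuations. These conditions are necessary and sufficient, and they define a convex set. The largest mean power of any beam over all motions is therefore the value of a small second-order cone programme. A similar recovery of phases from a convex relaxation is known for electrical power networks [15].

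For $\epsilon=0$ the comparison is with the same interferometer. Thus no modulation of the mirrors or of the laser stores more mean power in an arm than the best tuning does. Likewise, the leakage of laser light into the signal recycling cavity caused by phase noise, a concern raised in [3], never exceeds on average that of the worst tuning. Since the phases are arbitrary, these conclusions also cover motions driven by a servo or by radiation pressure.

We end with the limits of these results. As is usual in time-domain models, Eq. (1) treats motion as a change of phase at fixed delay. It neglects the variation of the delays and the Doppler change of amplitude. The number of echoes in (5) grows as $t^5$, so the series gives exact individual amplitudes and test cases but does not replace a simulator over long times. Theorem 3(c) assumes an ideal step, and a smooth switch-on may excite the slowest modes only weakly. Theorem 4 concerns averages and does not bound the instantaneous power during ringing. We have not found a closed series like (11) for two unequal Fabry-Perot arms that are both in motion.
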